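\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\uR}{\underline{\mathbf{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Kronecker powers of the small Coppersmith-Winograd tensor]{Border rank of Kronecker powers of the small Coppersmith-Winograd tensor, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conner, Gesmundo, Landsberg and Ventura showed that the Kronecker square of the small Coppersmith-Winograd tensor $T_{cw,q}$ has border rank $(q+2)^2$ for $q\geq 3$, and that its Kronecker cube has border rank $(q+2)^3$ for $q\geq 5$. Their proof rests on computer calculations. We give a proof by hand, which also covers their bounds for higher powers and for $q=2$.

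Working in the Coppersmith-Winograd algebra, we reduce each of the two equalities to a single value of $q$. There it becomes a short system of equations for alternating forms, which we solve by contraction.
\end{abstract}

\maketitle

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of the numbers $s$ such that $O(n^s)$ arithmetic operations suffice to multiply $n\times n$ matrices. Strassen's laser method turns upper bounds on the border rank of powers of an auxiliary tensor into upper bounds on $\omega$. Lower bounds for these powers therefore show where the method cannot gain. We give an elementary proof of the lower bounds of \cite{CGLV}.

\subsection{Definitions}
We work over $\CC$ and regard tensors as trilinear forms. The \emph{border rank} $\uR(S)$ is the least $r$ such that $S$ is a limit of sums of $r$ products of three linear forms. The \emph{Kronecker product} of $S$ and $S'$ is given by
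\[
(S\boxtimes S')(u\ot u',v\ot v',w\ot w')=S(u,v,w)\,S'(u',v',w'),
\]
and it satisfies $\uR(S\boxtimes S')\leq \uR(S)\uR(S')$. A statement holds for a \emph{general} choice of parameters if it holds on a nonempty Zariski open set.

\subsection{The small Coppersmith-Winograd tensor}
This is the symmetric tensor
\[
T_{cw,q}(a,b,c)=\sum_{j=1}^q (a_0b_jc_j+a_jb_0c_j+a_jb_jc_0)
\]
on $\CC^{q+1}$. Coppersmith and Winograd \cite{CW} proved $\uR(T_{cw,q})\leq q+2$ by means of the identity
\[
\eps^{-2}\sum_j(x_0+\eps x_j)^3-\eps^{-3}\Bigl(x_0+\eps^2\sum_j x_j\Bigr)^3+(\eps^{-3}-q\eps^{-2})x_0^3=3x_0\sum_j x_j^2+O(\eps).
\]
Hence $\uR(T_{cw,q}^{\boxtimes N})\leq (q+2)^N$. A strict inequality would improve the bound on $\omega$ that they derive from $T_{cw,q}$; see \cite[Problem 9.8]{Bl}.

\subsection{Main results}
We prove the following theorem of Conner, Gesmundo, Landsberg and Ventura.

\begin{theorem}[\cite{CGLV}]\label{main}\leavevmode
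\begin{enumerate}
\item[(i)] If $q\geq 3$ and $N\geq 2$, then $\uR(T_{cw,q}^{\boxtimes N})\geq (q+2)^2(q+1)^{N-2}$. In particular $\uR(T_{cw,q}^{\boxtimes 2})=(q+2)^2$.
\item[(ii)] If $q\geq 5$ and $N\geq 3$, then $\uR(T_{cw,q}^{\boxtimes N})\geq (q+2)^3(q+1)^{N-3}$. In particular $\uR(T_{cw,q}^{\boxtimes 3})=(q+2)^3$.
\item[(iii)] If $N\geq 2$, then $\uR(T_{cw,2}^{\boxtimes N})\geq 15\cdot 3^{N-2}$. In particular $15\leq \uR(T_{cw,2}^{\boxtimes 2})\leq 16$ and $\uR(T_{cw,2}^{\boxtimes 3})\geq 45$.
\end{enumerate}
\end{theorem}

As in \cite{CGLV}, the lower bounds come from Koszul flattenings. The difference is that for (i) and (ii) we never count the rank of a flattening. Since $T_{cw,q}$ is a restriction of the structure tensor of an algebra of dimension $q+2$, the required rank is attained as soon as a certain linear system has only the zero solution (Proposition \ref{criterion}). This condition passes from $q$ to every larger value. So only the cases $(q,N)=(3,2)$ and $(5,3)$ remain, and they are Theorems \ref{square} and \ref{cube}. Part (iii) is independent of these and is proved in Section \ref{qtwo}.

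\subsection{Brief history of lower bounds}
Bl\"aser and Lysikov \cite{BL} proved $\uR(T_{cw,q}^{\boxtimes N})\geq (q+1)^N+2^N-1$. They work with the algebra that we recall in Section \ref{algebra}.

In \cite{CGLV}, the square is treated by induction on $q$, starting from direct rank calculations for $q=3,4$. For the cube, the flattening is decomposed under a product of symmetric groups. The resulting blocks, of size up to $2160$, are then computed and triangularized by machine as functions of $q$. For $q=2$, the square is again a direct calculation. We did not find an argument there for $q=2$ and $N\geq 3$, and Section \ref{qtwo} supplies one.

Kawabe \cite{Kaw} proposes a shorter induction on $q$ that uses only the first Koszul flattening. Its initial cases are left to computation, and two of them cannot hold as stated. For $(q,N)=(3,2)$ and $(5,3)$, that flattening is a square matrix of size $48$ and $648$, whereas ranks $50$ and $686$ are needed.

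Conner, Huang and Landsberg \cite{CHL} later showed $\uR(T_{cw,2}^{\boxtimes 2})=16$ by border apolarity. Alman and Li \cite{AL} give explicit bounds below $q+2$ for the asymptotic rank of $T_{cw,q}$, so for fixed $q$ the border rank is not multiplicative in high powers. We use none of these results.

\section{Preliminary results}

\subsection{The Coppersmith-Winograd algebra}\label{algebra}
Let $U=\CC^q$, with its standard bilinear form. Let $\cA_q=\CC 1\oplus U\oplus\CC z$ be the commutative algebra with $uu'=\langle u,u'\rangle z$ and $uz=z^2=0$ for $u,u'\in U$. Write $\tau$ for the coefficient of $z$. Then $T_{cw,q}$ is the restriction of $\tau(abc)$ to $\CC1\oplus U$. The pairing $\tau(ab)$ is nondegenerate, and the orthogonal complement of $\CC1\oplus U$ is $\CC1$.

Fix $N$ and put
\[
R=\cA_q^{\ot N},\qquad V=(\CC1\oplus U)^{\ot N},\qquad W=\sum_{i=1}^N \cA_q^{\ot (i-1)}\ot 1\ot \cA_q^{\ot (N-i)}.
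\]
Write $\tau$ also for $\tau^{\ot N}$. Then $T_{cw,q}^{\boxtimes N}$ is the restriction of $\tau(abc)$ to $V$, and $W=V^\perp$.

We describe an element of $R$ by components with $N$ subscripts. Let $X_i$ be the dual of the $i$-th copy of $U$. The $i$-th subscript is either $\circ$ (the coefficient of $1$), or $z$ (the coefficient of $z$), or a vector $\lambda\in X_i$. An element lies in $W$ exactly when all its components without a $\circ$ vanish. In each factor, multiplication by $a\in \CC1\oplus U$ is given by
\begin{equation}\label{rule}
(aw)_\lambda=a_\circ w_\lambda+a_\lambda w_\circ,\qquad (aw)_z=a_\circ w_z+\sum_e a_ew_e,
\end{equation}
where $e$ runs over an orthonormal basis of $X_i$.

\subsection{Alternating forms}
A \emph{$k$-form} is an alternating $k$-linear form, and $\iota_y$ inserts $y$ as its first argument. The first lemma is a standard case of the exactness of the Koszul complex.

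\begin{lemma}\label{contract}
Let $X\subset Y$ be a hyperplane and let $k\geq 2$.
\begin{enumerate}
\item[(a)] A $k$-form on $Y$ that is killed by $\iota_\lambda$ for all $\lambda\in X$ is zero.
\item[(b)] Let $G(\lambda)$ be a $k$-form on $Y$, linear in $\lambda\in X$, with $\iota_\lambda G(\lambda)=0$. Then $G(\lambda)=\iota_\lambda\gamma$ for a unique $(k+1)$-form $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\dim Y/X=1$. For (b), fix $y\notin X$. Both $G(\lambda_0)(\lambda_1,\dots,\lambda_k)$ and $G(\lambda_0)(\lambda_1,\dots,\lambda_{k-1},y)$ are alternating in the $\lambda_i\in X$, and together they define $\gamma$. Uniqueness follows from (a).
\end{proof}

\begin{lemma}\label{span}
Let $X$ have basis $e_1,\dots,e_5$.
\begin{enumerate}
\item[(a)] Let $\beta$ be diagonal with distinct eigenvalues, and let $u\in X^*$ be nonzero on every $e_b$. Then the bivectors $\mu\wedge\beta\mu$ with $\mu\in\ker u$ span $\Lambda^2X$.
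\item[(b)] For general $y_1,\dots,y_5\in X$, the trivectors $(y_b-y_c)\wedge e_b\wedge e_c$ span $\Lambda^3X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the vector $\mu=u(e_c)e_b-u(e_b)e_c$ gives a nonzero multiple of $e_b\wedge e_c$.

For (b), it suffices to check $y_b=e_{b+1}$, with indices modulo $5$. Taking $c=b+1$ gives the trivectors $e_b\wedge e_{b+1}\wedge e_{b+2}$. Modulo these, $c=b+2$ gives $e_b\wedge e_{b+2}\wedge e_{b+3}$. These are all ten basis trivectors.
\end{proof}

\section{Koszul flattenings and lower bounds for Kronecker powers}

Let $S$ be a symmetric tensor on a space $V$. Let $\Lambda$ be the exterior algebra on $\xi_0,\dots,\xi_{2p}$, and identify $\Lambda^{2p+1}$ with $\CC$. Extend $S$ to $\Lambda\ot V$ by multiplying the coefficients in $\Lambda$ in the order of the arguments. For $\theta\in\Lambda^1\ot V$, the $p$-th \emph{Koszul flattening} is the bilinear form
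\[
Q_\theta(F,F')=S(\theta,F,F')\qquad\text{on }\Lambda^p\ot V.
\]
It is linear in the tensor, and it has rank at most $\binom{2p}{p}$ for a product of three linear forms. This gives the inequality of Landsberg and Ottaviani \cite{LO}:
\begin{equation}\label{LO}
\rank Q_\theta\leq \binom{2p}{p}\,\uR(S).
\end{equation}

\subsection{Propagation of lower bounds}
If $S'(b,\cdot,\cdot)$ is nondegenerate, then the flattening of $S\boxtimes S'$ at $\theta\ot b$ is
\begin{equation}\label{prop}
Q_{\theta\ot b}=Q_\theta\ot S'(b,\cdot,\cdot),
\end{equation}
so the rank is multiplied by the dimension of the second space. This observation is from \cite{CGLV}. It applies to $S'=T_{cw,q}$ with $b=(1,1,0,\dots,0)$.

Now take $R,V,W$ as in Section \ref{algebra}, and let $Y=\langle\xi_1,\dots,\xi_{2p}\rangle$. We call $\Theta\in Y\ot V$ \emph{separating} if, in the algebra $\Lambda\ot R$,
\[
F\in\Lambda^pY\ot W\quad\text{and}\quad \Theta F\in\Lambda^{p+1}Y\ot W\qquad\text{imply}\qquad F=0 .
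\]

\begin{proposition}\label{criterion}
Suppose that a separating $\Theta$ exists for $(q,N)$ and some $p$. Then for all $q'\geq q$ and $N'\geq N$,
\[
\uR(T_{cw,q'}^{\boxtimes N'})\geq (q'+2)^N(q'+1)^{N'-N}.
\]
\end{proposition}
\begin{proof}
First, $\Theta$ remains separating for $q'$. Write $\cA_{q'}=\cA_q\oplus U'$ with $U'=\CC^{q'-q}$. For $\ell\in U'^*$, the map $a+u'\mapsto a+\ell(u')z$ is an $\cA_q$-linear projection $\cA_{q'}\to\cA_q$, and these projections have no common kernel. Their $N$-fold tensor products therefore commute with $\Theta$, carry the new space $W$ into the old one, and have no common kernel. This proves the claim, so we may assume $q'=q$.

Put $\theta=\xi_0\ot1+\Theta$, so that $\theta^2=0$. On $\Lambda^p\ot R$, the form $\tau(\theta FF')$ has radical $K=\ker\theta$. Multiplication by $\theta$ is injective on $\Lambda^pY\ot R$, as the coefficient of $\xi_0$ shows. So this form has rank at least $\binom{2p}{p}(q+2)^N$. Its restriction to $\Lambda^p\ot V$ is $Q_\theta$. By \eqref{LO} and \eqref{prop}, it suffices to show that
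\[
\Lambda^p\ot V+K=\Lambda^p\ot R .
\]
The annihilators of the two summands in $\Lambda^{p+1}\ot R$ are $\Lambda^{p+1}\ot W$ and $\theta(\Lambda^p\ot R)$. An element of both has the form $\xi_0F+G$, with $F\in\Lambda^pY\ot W$ and $G\in\Lambda^{p+1}Y\ot W$, and it is killed by $\theta$. The coefficient of $\xi_0$ in $\theta(\xi_0F+G)$ gives $G=\Theta F$. Hence $F=G=0$.
\end{proof}

To apply the proposition, we regard $F\in\Lambda^pY$ as the $p$-form $(y_1,\dots,y_p)\mapsto Fy_1\cdots y_p$ on $Y$. Multiplication by $y$ then becomes $\iota_y$, up to a sign depending only on $p$. We must show that $F=0$ when all components of $F$ and $\Theta F$ without a $\circ$ vanish. These components are computed with \eqref{rule}.

\subsection{A lower bound for the Kronecker square of $T_{cw,q}$}

\begin{theorem}\label{square}
There is a separating $\Theta$ for $(q,N)=(3,2)$ and $p=2$.
\end{theorem}
\begin{proof}
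Let $Y=\langle e_1,\dots,e_4\rangle$. Identify both $X_1$ and $X_2$ with $X=\langle e_1,e_2,e_3\rangle$, this basis being orthonormal. Put $\Theta_{\circ\circ}=0$, $\Theta_{\lambda\circ}=\Theta_{\circ\lambda}=\lambda$ and $\Theta_{\lambda\mu}=\lambda*\mu$, where $*$ is the commutative product
\[
e_a*e_a=a\,e_4,\qquad e_1*e_2=e_3,\qquad e_2*e_3=e_1,\qquad e_1*e_3=0 .
\]
The equations for the $2$-forms $F$ are
\begin{gather}
\iota_\lambda F_{\circ\mu}+\iota_\mu F_{\lambda\circ}+\iota_{\lambda*\mu}F_{\circ\circ}=0,\label{s1}\\
\iota_\mu F_{z\circ}+\sum_a\iota_{e_a*\mu}F_{e_a\circ}=0,\qquad
\iota_\mu F_{\circ z}+\sum_a\iota_{e_a*\mu}F_{\circ e_a}=0.\label{s2}
\end{gather}
Put $\lambda=\mu=x$ in \eqref{s1} and evaluate at $x$. With $f=F_{\circ\circ}$, this gives
\[
(x_1^2+2x_2^2+3x_3^2)f(e_4,x)+2x_1x_2f(e_3,x)+2x_2x_3f(e_1,x)=0 .
\]
The coefficients of the $x_a^3$ give $\iota_{e_4}f=0$. Those of $x_1^2x_2$, $x_1x_2^2$ and $x_2^2x_3$ then give $f=0$.

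Now \eqref{s1} reads $F_{\circ\mu}(\lambda,\nu)=-F_{\lambda\circ}(\mu,\nu)$. For $\nu\in X$, this expression is skew in $\lambda,\nu$ and in $\mu,\nu$, hence alternating. So there are a scalar $s$ and a bilinear form $h$ on $X$ such that, for $\lambda,\mu,\nu\in X$,
\[
F_{\lambda\circ}(\mu,\nu)=F_{\circ\lambda}(\mu,\nu)=s\det(\lambda,\mu,\nu),\qquad
F_{\lambda\circ}(e_4,\mu)=-F_{\circ\mu}(e_4,\lambda)=h(\lambda,\mu).
\]
Evaluate \eqref{s2} at $\mu$. With $\beta=\mathrm{diag}(1,2,3)$, we get
\[
h(\beta\mu,\mu)=-s(\mu_1^2-\mu_3^2),\qquad h(\mu,\beta\mu)=s(\mu_1^2-\mu_3^2).
\]
Taking $\mu=e_1$ gives $s=0$. The entries of $h$ then satisfy $h_{aa}=0$ and $ah_{ab}+bh_{ba}=bh_{ab}+ah_{ba}=0$, so $h=0$. Finally, \eqref{s2} and Lemma \ref{contract}(a) give $F_{z\circ}=F_{\circ z}=0$.
\end{proof}

\subsection{A lower bound for the Kronecker cube of $T_{cw,q}$}

\begin{theorem}\label{cube}
There is a separating $\Theta$ for $(q,N)=(5,3)$ and $p=3$.
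\end{theorem}
\begin{proof}
Let $Y=\langle e_1,\dots,e_6\rangle$. For $i=1,2,3$, identify $X_i$ with the hyperplane that has orthonormal basis $\{e_a:a\neq i\}$. Throughout, $\lambda\in X_1$, $\mu\in X_2$ and $\nu\in X_3$, while $e$ and $e'$ run over the bases of $X_1$ and $X_2$. Put
\begin{gather*}
\Theta_{\circ\circ\circ}=0,\qquad \Theta_{\lambda\circ\circ}=\lambda,\qquad \Theta_{\circ\mu\circ}=\mu,\qquad \Theta_{\circ\circ\nu}=\nu,\\
\Theta_{\lambda\mu\circ}=\lambda*\mu,\qquad \Theta_{\circ\mu\nu}=\mu*\nu,\qquad \Theta_{\lambda\circ\nu}=\nu*\lambda,\qquad \Theta_{\lambda\mu\nu}=\Gamma(\lambda,\mu,\nu).
\end{gather*}
Here $\Gamma$ is a general trilinear map to $Y$. The three products are
\[
\lambda*\mu=D_1(\lambda)\mu,\qquad \mu*\nu=D_2(\mu)\nu,\qquad \nu*\lambda=D_3(\nu)\lambda,
\]
where $D_i$ is a general linear map from $X_i$ to the diagonal $6\times6$ matrices. The point of this choice is that \emph{$x*y$ is a multiple of $y$ whenever $y$ is a basis vector}.

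The construction is invariant under simultaneously cycling the three factors and the vectors $e_1,e_2,e_3$. So every statement we prove also holds for its cyclic shifts. Up to shifts, the equations for the $3$-forms $F$ are
\begin{gather}
\iota_\lambda F_{\circ\mu\nu}+\iota_\mu F_{\lambda\circ\nu}+\iota_\nu F_{\lambda\mu\circ}
+\iota_{\lambda*\mu}F_{\circ\circ\nu}+\iota_{\mu*\nu}F_{\lambda\circ\circ}+\iota_{\nu*\lambda}F_{\circ\mu\circ}
+\iota_{\Gamma(\lambda,\mu,\nu)}F_{\circ\circ\circ}=0,\label{A}\\
\iota_\mu F_{z\circ\nu}+\iota_\nu F_{z\mu\circ}+\iota_{\mu*\nu}F_{z\circ\circ}
+\sum_e\bigl(\iota_{e*\mu}F_{e\circ\nu}+\iota_{\nu*e}F_{e\mu\circ}+\iota_{\Gamma(e,\mu,\nu)}F_{e\circ\circ}\bigr)=0,\label{B}\\
\iota_\nu F_{zz\circ}+\sum_{e'}\iota_{e'*\nu}F_{ze'\circ}+\sum_e\iota_{\nu*e}F_{ez\circ}
+\sum_{e,e'}\iota_{\Gamma(e,e',\nu)}F_{ee'\circ}=0.\label{C}
\end{gather}
Several steps below extract a smaller linear system whose coefficients depend on $\Gamma$ or the $D_i$. By semicontinuity of rank, we may solve such a system at one convenient value of the parameters, provided the solutions found there are solutions for all values.

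\step{1}{$F_{\circ\circ\circ}=0$}
Let $b<c$, take $\lambda,\mu,\nu\in\{e_b,e_c\}$, and evaluate \eqref{A} at $(e_b,e_c)$. Only the last term survives:
\[
F_{\circ\circ\circ}(\Gamma(\lambda,\mu,\nu),e_b,e_c)=0 .
\]
The number of such triples in $X_1\times X_2\times X_3$ that involve both vectors is $2$ if $c\leq3$, is $3$ if $b\leq 3<c$, and is $6$ if $b>3$. In each case it is at least $b-1$. So we may let $\Gamma$ take the values $e_1,\dots,e_{b-1}$ on them, for all pairs $b<c$ at once. Then $F_{\circ\circ\circ}=0$.

\step{2}{$\iota_\nu F_{\circ\circ\nu}=0$}
If $\lambda,\mu,\nu$ lie in a plane, evaluating \eqref{A} on that plane removes the first three terms. For $\lambda\in\langle\mu,\nu\rangle$, we get
\begin{equation}\label{plane}
F_{\circ\circ\nu}(\lambda*\mu,\mu,\nu)+F_{\lambda\circ\circ}(\mu*\nu,\mu,\nu)+F_{\circ\mu\circ}(\nu*\lambda,\mu,\nu)=0 .
\end{equation}
This equation and its shifts hold for any $D_i$ once $\iota_\nu F_{\circ\circ\nu}$ and its shifts vanish. So we may take $D_i(x)=u_i(x)\beta$, where $\beta$ has distinct eigenvalues and the $u_i\in X_i^*$ are general.

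Let $\mu\in\ker u_2$ and $\nu\in\ker u_3$ be general, and let $\lambda$ span $\langle\mu,\nu\rangle\cap X_1$. Then $u_1(\lambda)\neq0$, because $u_1$ is general. The last two terms of \eqref{plane} vanish, so $F_{\circ\circ\nu}(\beta\mu,\mu,\nu)=0$. By Lemma \ref{span}(a), the $2$-form $\iota_\nu F_{\circ\circ\nu}$ vanishes on $X_2$. Since $Y=X_2\oplus\CC\nu$, it is zero. This proves the claim for $\nu\in\ker u_3$.

By a shift, $\iota_\mu F_{\circ\mu\circ}=0$ for $\mu\in\ker u_2$. For such $\mu$, the last two terms of \eqref{plane} therefore vanish for every $\nu\in X_3$. The same argument now proves the claim for all $\nu$.

\step{3}{$F_{\lambda\circ\circ}=0$ and $F_{z\circ\circ}=0$}
By Step 2 and Lemma \ref{contract}(b), $F_{\lambda\circ\circ}=\iota_\lambda\alpha$ for a $4$-form $\alpha$. Evaluating \eqref{A} at $(\lambda,\mu)$, with Step 2, and \eqref{B} at $(\mu,\nu)$ gives
\begin{gather}
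F_{\lambda\mu\circ}(\nu,\lambda,\mu)+F_{\circ\circ\nu}(\lambda*\mu,\lambda,\mu)=0,\label{D}\\
F_{z\circ\circ}(\mu*\nu,\mu,\nu)+\sum_e\Bigl(F_{e\circ\nu}(e*\mu,\mu,\nu)+F_{e\mu\circ}(\nu*e,\mu,\nu)+\alpha(e,\Gamma(e,\mu,\nu),\mu,\nu)\Bigr)=0.\label{E}
\end{gather}
Let $\mu$ be a basis vector. Then the second term of \eqref{E} vanishes. So does the third, by \eqref{D} with $\lambda=e$, since $\nu*e$ is a multiple of $e$.

If $\nu$ is also a basis vector, only the term with $\alpha$ remains. We may choose $\Gamma$ so that, for all these pairs, $\sum_e e\wedge\Gamma(e,\mu,\nu)$ equals
\[
\sigma=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6 .
\]
Then $\alpha$ vanishes on $\sigma\wedge X_2\wedge X_3=\sigma\wedge\Lambda^2Y=\Lambda^4Y$, so $\alpha=0$.

Now \eqref{E} gives $F_{z\circ\circ}(D_2(\mu)\nu,\mu,\nu)=0$ for all basis vectors $\mu$ and all $\nu$. By Lemma \ref{span}(a), $F_{z\circ\circ}$ vanishes on $X_2\wedge\Lambda^2X_3=\Lambda^3Y$.

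\step{4}{$F_{\lambda\mu\circ}=\iota_\lambda\iota_\mu\eta$ for a $5$-form $\eta$}
We first observe the following.
\begin{equation}\tag{$\dagger$}\label{star}
\text{For general $y\in X_3$, the trivectors $\textstyle\sum_e e\wedge(e*\mu)\wedge\mu$, with $\mu\in X_2$, span $\Lambda^3(Y/\CC y)$.}
\end{equation}
Indeed, $\sum_e e\wedge(e*e_b)=y_b\wedge e_b$ with general vectors $y_b\in X_1$. So the trivector in \eqref{star} is $\sum_{b<c}\mu_b\mu_c\,(y_b-y_c)\wedge e_b\wedge e_c$. For $y=e_1+e_2$, both $X_1$ and $X_2$ map isomorphically onto $Y/\CC y$, and Lemma \ref{span}(b) applies. Spanning is an open condition on $y$, so \eqref{star} follows.

Fix a general $\nu$, and identify $X_1$ and $X_2$ with $Y/\CC\nu$. On this space, consider the trilinear form $\zeta(\lambda,x,x')=F_{\lambda\circ\nu}(x,x',\nu)$. By Step 3, equation \eqref{D} now reads $F_{\lambda\mu\circ}(\nu,\lambda,\mu)=0$. A shift of this gives $\zeta(\lambda,\lambda,\mu)=0$, so $\zeta$ is alternating. Moreover, \eqref{E} reduces to $\sum_e\zeta(e,e*\mu,\mu)=0$. By \eqref{star}, $\zeta=0$. Thus $\iota_\nu F_{\lambda\circ\nu}=0$ for general $\nu$, and hence for all $\nu$.

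Applying $\iota_\nu$ to \eqref{A} and using Lemma \ref{contract}(a) now gives $\iota_\nu F_{\circ\mu\nu}=0$. Shifting these two statements, we see that $F_{\lambda\mu\circ}$ is killed by $\iota_\lambda$ and by $\iota_\mu$. Two applications of Lemma \ref{contract} produce $\eta$.

\step{5}{$\eta=0$}
Apply $\iota_\nu$ to \eqref{B}. By Steps 3 and 4, only the first term survives, so $\iota_\nu F_{z\circ\nu}=0$ by Lemma \ref{contract}(a). A shift gives $\iota_\lambda F_{\lambda z\circ}=0$, which removes the third term of \eqref{C}. Applying $\iota_\nu$ to \eqref{C} then gives
\begin{equation}\label{G}
\sum_{e'}\iota_\nu\iota_{e'*\nu}F_{ze'\circ}+\sum_{e,e'}\iota_\nu\iota_{\Gamma(e,e',\nu)}\iota_e\iota_{e'}\eta=0 .
\end{equation}
For a basis vector $\nu$, the first sum vanishes. We may choose $\Gamma$ so that, for all these $\nu$, the trivector $\sum_{e,e'}\Gamma(e,e',\nu)\wedge e\wedge e'$ equals
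\[
t=e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6 .
\]
Then $\eta$ vanishes on $t\wedge X_3\wedge Y=t\wedge\Lambda^2Y=\Lambda^5Y$.

\step{6}{the remaining components vanish}
Equation \eqref{B} now reads $\iota_\mu F_{z\circ\nu}+\iota_\nu F_{z\mu\circ}=0$. Applying $\iota_\mu$ and Lemma \ref{contract} gives $F_{z\mu\circ}=\iota_\mu\gamma$ for a $4$-form $\gamma$. By \eqref{G}, $\sum_{e'}\gamma(e',e'*\nu,\nu,y)=0$ for all $y$. A shift of \eqref{star} shows that $\iota_y\gamma=0$ for general $y\in X_1$, so $\gamma=0$. Finally, \eqref{B} gives $F_{z\circ\nu}=0$ and \eqref{C} gives $F_{zz\circ}=0$. Hence $F=0$.
\end{proof}

Parts (i) and (ii) of Theorem \ref{main} follow from Proposition \ref{criterion} and Theorems \ref{square} and \ref{cube}.

\section{Kronecker powers of $T_{cw,2}$}\label{qtwo}

Write $T=T_{cw,2}$. In a suitable basis, $T(e_i,e_j,e_k)$ is $1$ if $\{i,j,k\}=\{1,2,3\}$ and $0$ otherwise. Since $10\cdot3^N=6\cdot15\cdot3^{N-2}$, part (iii) of Theorem \ref{main} follows from \eqref{LO} and the next result.

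\begin{theorem}\label{two}
Let $N\geq2$, $S=T^{\boxtimes N}$ and $p=2$. For general $\theta$, the form $Q_\theta$ has rank $10\cdot3^N-5$.
\end{theorem}

Because $S$ is symmetric, $S(\psi,\psi',\cdot)$ is skew in $\psi,\psi'\in\Lambda^1\ot V$. So the radical of $Q_\theta$ contains $\Lambda^1\theta$, and it suffices to find one $\theta$ whose radical has dimension at most $5$. Note that \eqref{prop} would triple this dimension at each step, so the passage from $N$ to $N+1$ needs its own argument.

We use the commutator form of the flattening, due to Strassen \cite{Str} for $p=1$ and to Landsberg \cite{Lan} in general. Suppose that $g=S(1,\cdot,\cdot)$ is nondegenerate for a vector $1\in V$. Define a commutative product with unit $1$ by $g(vw,\cdot)=S(v,w,\cdot)$. Write $[x,y]$ for the commutator of the operators of multiplication by $x$ and $y$. It kills $1$ and is skew for $g$. For $\theta=\xi_0\ot1+\theta'$ with $\theta'\in Y\ot V$, an element $F+\xi_0v$ lies in the radical exactly when
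\begin{equation}\label{comm}
F=\theta'v\quad\text{and}\quad\theta'(\theta'v)=0 .
\end{equation}
Here $F\in\Lambda^pY\ot V$ and $v\in\Lambda^{p-1}Y\ot V$.

\subsection{The Kronecker square}
Let $N=2$. Identify $V$ with the $3\times3$ matrices, with matrix units $E_{ij}$, and take $1=\Id$. For $\{i,j,l\}=\{1,2,3\}$, the nonzero products involving an off-diagonal unit are
\[
E_{ij}E_{jl}=E_{il},\qquad E_{ij}E_{ji}=\tfrac12\Id-E_{ll},\qquad E_{ll}E_{ij}=E_{ij}.
\]
Let a prime on a matrix denote its transpose, and put
\[
a=E_{12}+E_{23},\quad b=E_{13},\quad c=E_{12}-E_{23},\quad d=3E_{22}-\Id,\quad k=E_{33}-E_{11}.
\]
We take $\theta'=\xi_1a+\xi_2a'+\xi_3b+\xi_4b'$, so that $\theta$ parametrizes the Toeplitz matrices. The commutators act as follows, and $[a',b']$ and $[a,b']$ are obtained by transposing.
\[
\begin{array}{c|ccccc|ccc}
 & b & a & d & a' & b' & c & k & c'\\ \hline
{[a,a']} & 2b & -2a & 0 & 2a' & -2b' & -c & 0 & c'\\
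{[b,b']} & -b/2 & a & 0 & -a' & b'/2 & c & 0 & -c'\\
{[a,b]} & 0 & 0 & 0 & b & -a/2 & 0 & 0 & 0\\
{[a',b]} & 0 & -b & 3a & d & a'/2 & 0 & c & k
\end{array}
\]
For $v=\xi_1v_a+\xi_2v_{a'}+\xi_3v_b+\xi_4v_{b'}$, the condition $\theta'(\theta'v)=0$ becomes
\begin{align}
[a,a']v_b+[a',b]v_a-[a,b]v_{a'}&=0,\label{t1}\\
[a,a']v_{b'}+[a',b']v_a-[a,b']v_{a'}&=0,\label{t2}\\
[a,b]v_{b'}+[b,b']v_a-[a,b']v_b&=0,\label{t3}\\
[a',b]v_{b'}+[b,b']v_{a'}-[a',b']v_b&=0.\label{t4}
\end{align}
There are five evident solutions: four with every $v_x\in\CC\,\Id$, and the one with $v_x=x$. We show that there are no others, working modulo $\Id$.

Give $E_{ij}$ weight $j-i$. The system is graded, so we may assume that the weight of each $v_x$ exceeds that of $x$ by the same integer $w$. By transposition we may assume $w\geq0$. Then $v_b=0$ if $w\geq1$, and $v_a=0$ if $w\geq2$.
\begin{itemize}
\item If $w\geq4$, only $v_{b'}\in\CC b$ can be nonzero, and \eqref{t2} kills it.
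\item If $w=3$, write $v_{b'}=sa+tc$ and $v_{a'}=rb$. Then \eqref{t4} gives $r=-2s$, and \eqref{t2} gives $r=-4s$ and $t=0$.
\item If $w=2$, then \eqref{t2} kills $v_{a'}\in\langle a,c\rangle$, and \eqref{t4} then kills $v_{b'}\in\langle d,k\rangle$.
\item If $w=1$, then \eqref{t4}, \eqref{t3} and \eqref{t2} successively kill $v_{b'}\in\langle a',c'\rangle$, $v_a\in\CC b$ and $v_{a'}\in\langle d,k\rangle$.
\item If $w=0$, subtract a multiple of the solution $v_x=x$ so that $v_b=sb$ and $v_{b'}=-sb'$. Then \eqref{t3} and \eqref{t4} give $v_a=v_{a'}=0$, and \eqref{t1} gives $s=0$.
\end{itemize}
This proves Theorem \ref{two} for $N=2$.

\subsection{Higher Kronecker powers}
For $T$ itself, take $1=e_1+e_2+e_3$ and $g=T(1,\cdot,\cdot)$. Then $e_i^2=0$ and $e_ie_j=\frac12\cdot1-e_l$ for $\{i,j,l\}=\{1,2,3\}$. The commutator $h=[e_1,e_2]$ sends $e_1$ to $\frac12(e_2-e_3)\neq0$. Being skew and killing $1$, it is invertible on the nondegenerate plane $P=1^\perp$.

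Assume Theorem \ref{two} for $S=T^{\boxtimes N}$, and put $m=3^N\geq 9$. Fix a general $\theta$, and write $Q=Q_\theta$. Its radical is $K=\Lambda^1\theta$.

\begin{lemma}\label{choice}
There are $\psi_1,\psi_2\in\Lambda^1\ot V$ and $\chi\in\Lambda^2\ot V$ such that the functionals $\rho_\xi=S(\psi_1,\xi\psi_2,\cdot)$ on $\Lambda^2\ot V$, for $\xi\in\Lambda^1$, have the following properties.
\begin{enumerate}
\item[(a)] $\rho_{\xi_0}=Q(\chi,\cdot)$ and $Q(\chi,\chi)\neq0$.
\item[(b)] The form $B(\xi,\xi')=\rho_\xi(\xi'\theta)$ is nondegenerate on $Y=\langle\xi_1,\dots,\xi_4\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\langle\xi_2,\xi_3,\xi_4\rangle$, and let $\bar\theta\in Z\ot V$ be $\theta$ modulo $\xi_0,\xi_1$. Let $\bar Q$ be the $p=1$ flattening of $S$ at $\bar\theta$. By \eqref{comm}, $T$ has a $p=1$ flattening of corank $\dim\ker h=1$. So by \eqref{prop}, the corank of $\bar Q$ is at most $m/3$.

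Consider the $7m$-dimensional space
\[
I=(\xi_0Z\ot V)\oplus(\xi_1Z\ot V)\oplus(\xi_0\xi_1\ot V).
\]
On $I$, the form $Q$ pairs the first two summands through $\pm\bar Q$ and is otherwise zero. Hence $\dim(I\cap I^\perp)\leq 5m/3$, while $\dim I^\perp\geq3m$. If $Q$ vanished on $I^\perp$, we would have $K\subset I^\perp\subset I+K$, and so $\dim(I\cap I^\perp)\geq 3m-5>5m/3$. Thus a general $\chi\in I^\perp$ satisfies $Q(\chi,\chi)\neq0$.

Fix $b\in V$ with $S(b,\cdot,\cdot)$ nondegenerate. Since $Q(\chi,\cdot)$ vanishes on $I$, it equals $S(\xi_1b,\xi_0\phi,\cdot)$ for a unique $\phi\in Z\ot V$. As $\chi$ varies, $\phi$ fills a space of dimension at least $3m-5>m/3$. So for general $\chi$, the element $\phi$ is not in the radical of $\bar Q$. That is, $S(b_1,\phi,\bar\theta)\in\Lambda^2Z$ is nonzero for some $b_1\in V$. Put
\[
\psi_1=\xi_1b+\xi_0b_1,\qquad \psi_2=\phi+\xi_0b_2 .
\]
Then (a) holds for every $b_2\in V$.

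We have $B(\xi,\xi')=\pm\xi\xi'S(\psi_1,\psi_2,\theta)$. By (a), $B(\xi_0,\cdot)=0$, so $S(\psi_1,\psi_2,\theta)=\xi_0\sigma$ with $\sigma\in\Lambda^2Y$. Expanding gives
\[
\sigma=S(b_1,\phi,\bar\theta)+\xi_1\bigl(\ell-S(b,b_2,\bar\theta)\bigr),
\]
where $\ell\in Z$ does not depend on $b_2$. The three coefficients of $\bar\theta$ are linearly independent, so $S(b,b_2,\bar\theta)$ takes every value in $Z$. We can therefore choose $b_2$ with $\sigma^2\neq0$, which is (b).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{two}]
Let $Q_\eps$ be the flattening of $S\boxtimes T$ at $\theta\ot1+\eps(\psi_1\ot e_1+\psi_2\ot e_2)$, so that $Q_\eps=Q\ot g+O(\eps)$. For $\xi\in\Lambda^1$ and $u\in P$, put
\[
G(\xi,u)=\xi\theta\ot u+\eps(\xi\psi_1\ot e_1u+\xi\psi_2\ot e_2u),\qquad H(u)=G(\xi_0,u)-\eps^2\chi\ot hu .
\]
Since $S(\psi,\xi\psi',\cdot)$ is skew in $\psi,\psi'$, the terms of $Q_\eps(G(\xi,u),\cdot)$ combine into commutators. Only $h$ survives:
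\[
Q_\eps(G(\xi,u),F\ot v)=\eps^2\rho_\xi(F)\,g(hu,v).
\]
For the same reason, $\rho_\xi(\xi'\psi_i)=0$. Using Lemma \ref{choice}(a), we obtain
\begin{align*}
Q_\eps(G(\xi,u),G(\xi',u'))&=\eps^2B(\xi,\xi')\,g(hu,u'), & Q_\eps(H(u),F\ot v)&=O(\eps^3),\\
Q_\eps(H(u),H(u'))&=-\eps^4Q(\chi,\chi)\,g(hu,hu')+O(\eps^5), & Q_\eps(H(u),G(\xi,u'))&=O(\eps^4).
\end{align*}
Let $M$ be a complement of $K$ in $\Lambda^2\ot V$, and let $u$ run over a basis of $P$. Consider the Gram matrix of the following $3(10m-5)+8+2$ vectors:
\[
\text{a basis of }M\ot\CC^3,\qquad \eps^{-1}G(\xi_i,u)\quad(1\leq i\leq4),\qquad \eps^{-2}H(u).
\]
As $\eps\to0$, it tends to a block diagonal matrix with blocks
\[
Q|_M\ot g,\qquad B|_Y\ot g(h\,\cdot,\cdot)|_P,\qquad -Q(\chi,\chi)\,g(h\,\cdot,h\,\cdot)|_P .
\]
All three are nondegenerate. So $\rank Q_\eps\geq 30m-5$ for small $\eps\neq0$, which is the claim for $N+1$.
\end{proof}

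The proof of Theorem \ref{main} is now complete.

\end{document}
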